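\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ind}{\mathrm{Ind}_{\Z_2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Lov\'asz complexes up to homeomorphism\\ and universal test graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csorba and \v Zivaljevi\'c proved that every finite free $\Z_2$-complex is $\Z_2$-homotopy equivalent to a graph complex. We go further in two directions. First, every such complex $K$ is equivariantly PL \emph{homeomorphic} to the Lov\'asz complex of a graph, which can be chosen with chromatic number $\Ind(K)+2$ and arbitrarily large odd girth (Theorem~\ref{thm_homeo}). Second, we determine all connected graphs $T$ such that every finite complex is homotopy equivalent to $\Hom(T,G)$ for a finite \emph{simple} graph $G$ (Theorem~\ref{thm_universal}). The only obstruction is a loop, produced from $T$ by retractions, folds and quotients arranged as in Oliver's fixed point theorem.
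\end{abstract}

\section*{Introduction}

Since the work of Lov\'asz \cite{Lovasz}, chromatic numbers have been estimated by means of complexes attached to graphs, and it is natural to ask which spaces arise in this way. The Lov\'asz complex $\mathcal L(G)$, the box complex and $\Hom(K_2,G)$ share one $\Z_2$-homotopy type \cite{Ziv}. Csorba \cite{Csorba} and \v Zivaljevi\'c \cite[Section 6]{Ziv} showed independently that this can be the type of any finite free $\Z_2$-complex.

Their theorem has been developed in two directions. The first refines the equivalence. Csorba \cite{CsorbaSimple} obtained simple $\Z_2$-homotopy equivalence. He also observed that for the box complex one cannot ask for a homeomorphism, see \cite[Section 2.3]{DM}. The second direction replaces $K_2$ by another connected graph $T$. Dochtermann \cite{Doch} showed that $\Hom(T,G)$ can have any finite homotopy type, but his graphs $G$ have a loop at every vertex, so they cannot be colored. For simple graphs $G$, Dochtermann and Schultz \cite{DS} realized all free $S_n$-complexes when $T=K_n$. Matsushita \cite[Theorem 1.2]{MatBox} realized all free $\Aut(T)$-complexes when every endomorphism of $T$ is an automorphism. With trivial group, his theorem covers the graphs which fold onto a graph with only one endomorphism.

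In Sections~\ref{sec_ortho}--\ref{sec_homeo} we show that the Lov\'asz complex, unlike the box complex, is universal up to equivariant PL homeomorphism. At the same time the graph can be made to map to any graph $H$ that the topology permits. In particular, the bound $\chi(G)\geq\Ind(\mathcal L(G))+2$ is attained in every homeomorphism type. For homotopy types the sharpness of this bound is known from \cite{DS}, see the discussion in \cite{MatHom}. The proof uses Walker's ortholattices \cite{Walker}. What is new is the construction of a self-dual lattice on an arbitrary free $\Z_2$-polyhedron.

In Sections~\ref{sec_oliver}--\ref{sec_universal}, which are independent of the first three, we decide exactly when the loops can be removed from Dochtermann's theorem. The criterion is a finite combinatorial test on $T$. It is modelled on the theorem of Oliver \cite{Oliver} about group actions on finite contractible complexes. The main difficulty comes from the non-invertible endomorphisms of $T$ and of its quotients, which have no counterpart for groups. We deal with them by means of joins and the nilpotence theorem of Devinatz, Hopkins and Smith. This second result concerns ordinary homotopy types. Its $\Aut(T)$-equivariant counterpart is not settled here (Remark~\ref{rem_open}).

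Graphs and posets are finite. A graph may have loops, and is \emph{simple} if it has none. We write $v\sim w$ for adjacency, $N(v)$ for the set of neighbors of $v$, and $CN(A)$ for the set of common neighbors of a set $A$. The order complex of a poset $P$ is $\Delta(P)$, its realization is $|P|$, and $\Ch(P)$ is the poset of non-empty chains of $P$ under inclusion. The poset $\Hom(S,G)$ consists of the maps $\eta$ from $V(S)$ to non-empty subsets of $V(G)$ such that $s\sim s'$ implies $v\sim v'$ for all $v\in\eta(s)$, $v'\in\eta(s')$. It is ordered by inclusion, and we often identify it with its realization. The index $\Ind(K)$ is the least $m$ for which there is a $\Z_2$-map $K\to S^m$. The chromatic number is $\chi$ and the Euler characteristic is $e$.

\section{Orthosemilattices and their graphs}\label{sec_ortho}

The Lov\'asz poset $\mathcal L(G)$ consists of the sets $A\subset V(G)$ with $A\neq\emptyset$, $CN(A)\neq\emptyset$ and $CN(CN(A))=A$. It is ordered by inclusion and carries the antitone involution $CN$.

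\begin{defn}
A \emph{semilattice} is a poset in which any two elements with a common upper bound have a least one. An \emph{orthosemilattice} is a semilattice $P$ with an antitone involution $\omega$ which acts freely on $|P|$. Its graph $G_P$ has vertex set $P$, with $x\sim y$ if and only if $x\leq\omega y$.
\end{defn}

Semilattices are the proper parts of finite lattices, so the dual of a semilattice is a semilattice.

\begin{prop}[Walker \cite{Walker}]\label{prop_walker}
If $P$ is an orthosemilattice, then $G_P$ is simple and $x\mapsto P_{\leq x}$ is a $\Z_2$-isomorphism $P\to\mathcal L(G_P)$.
\end{prop}

\begin{pf}
A relation $x\leq\omega x$ would give a fixed point in $|P|$. For $B\neq\emptyset$ the set $CN(B)$ consists of the lower bounds of $\omega B$, so it is empty or of the form $P_{\leq x}$. Finally, $CN(P_{\leq x})=P_{\leq\omega x}$.
\end{pf}

\section{Cylinders and doubles}

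For a poset $R$ let $M(R)=\Ch(R)\sqcup R$, where both parts keep their orders and $c<y$ if $\max c\leq y$. This is the usual poset mapping cylinder of $\max:\Ch(R)\to R$.

\begin{lemma}\label{lem_cyl}
$\Delta(M(R))$ triangulates $|R|\times[0,1]$, with the barycentric subdivision $\Delta(\Ch(R))$ at level $0$ and $\Delta(R)$ at level $1$. Each simplex lies in a prism $\sigma\times[0,1]$ with $\sigma\in\Delta(R)$.
\end{lemma}

\begin{pf}
Each chain of $M(R)$ lies in $M(\sigma)$ for a chain $\sigma$ of $R$, and $M(\sigma)\cap M(\sigma')=M(\sigma\cap\sigma')$. So it suffices to show, by induction, that $M(\sigma)$ triangulates $\sigma\times[0,1]$. The element $x=\max\sigma$ is the maximum of $M(\sigma)$, and a chain avoiding it lies in $\Ch(\sigma)$ or in $M(\sigma\setminus x)$. These two posets triangulate the two facets of the prism which miss the vertex $(x,1)$. The prism is the cone over them with apex $(x,1)$.
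\end{pf}

A \emph{base} of a semilattice $Q$ is a down-set $R$ such that $x\vee y\in R$ whenever $x,y\in R$ have an upper bound in $Q$.

\begin{lemma}\label{lem_ext}
Let $R$ be a semilattice, and let $A$ be a finite simplicial complex with a subcomplex $Y$ which subdivides $\Delta(R)$. Then $R$ is a base of a semilattice $Q$ such that $\Delta(Q)$ triangulates $A\cup(Y\times[0,1])$, where the collar is attached along $Y\times0$, with $\Delta(R)$ at level $1$. Each simplex lies in a simplex of $A$ or in a prism $\sigma\times[0,1]$ with $\sigma\in\Delta(R)$.
\end{lemma}

\begin{pf}
Triangulate $Y\times[0,\frac13]$ with $Y$ at level $0$ and $\Delta(R)$ at level $\frac13$, by coning each prism from an interior point in order of increasing dimension. Together with $A$ this gives a complex in which $\Delta(R)$ is a full subcomplex. Let $F\supset\Ch(R)$ be its poset of non-empty faces. Put
\[
Q=F\sqcup(R\times\{0<1\}),
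\]
with the product order on the second part and the additional relations $\tau<(y,1)$ for $\tau\in\Ch(R)$, $\max\tau\leq y$. Identify $R$ with the down-set $R\times0$.

Every chain of $Q$ lies in $F$, in $\Ch(R)\cup(R\times1)\cong M(R)$, or in $R\times\{0<1\}$. These posets triangulate $A\cup(Y\times[0,\frac13])$, $Y\times[\frac13,\frac23]$ and $Y\times[\frac23,1]$ respectively.

Consider two elements with a common upper bound. The join of $(x,i)$ and $(x',i')$ is $(x\vee x',\max(i,i'))$, which shows in particular that $R\times0$ is closed under joins. The join of $(x,i)$ and $\tau\in F$ is $(x\vee\max\tau,1)$. Let $\tau,\tau'\in F$. If $\tau\cup\tau'$ is a face, then it is their join. Indeed, an upper bound $(y,1)$ forces $\tau,\tau'\in\Ch(R)$, so $\tau\cup\tau'\in\Ch(R)$ by fullness, and $\tau\cup\tau'<(y,1)$. If $\tau\cup\tau'$ is not a face, the join is $(\max\tau\vee\max\tau',1)$.
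\end{pf}

\begin{lemma}\label{lem_double}
Let $R$ be a base of a semilattice $Q$, and let $\omega$ be an antitone involution of $R$. Let $Q^*=\{q^*\mid q\in Q\}$ be the dual of $Q$, and order $P=Q\sqcup Q^*$ by adding the relations
\[
x<y^*\qquad\text{for } x,y\in R \text{ with } x\leq\omega y .
\]
Then $P$ is a semilattice, $q\leftrightarrow q^*$ is an antitone involution, and
\[
|P|=|Q|\cup(|R|\times[-1,1])\cup|Q^*|,
\]
where the involution acts on the middle part by $(z,t)\mapsto(\omega z,-t)$.
\end{lemma}

\begin{pf}
The relation is transitive because $R$ is a down-set. The involution is antitone because $x\leq\omega y$ is symmetric in $x$ and $y$. A chain meeting both $Q$ and $Q^*$ lies in $R\cup R^*$. This poset is isomorphic to $R\times\{-1<1\}$ by $x\mapsto(x,-1)$, $y^*\mapsto(\omega y,1)$, which gives the description of $|P|$.

Consider two elements with a common upper bound. If both lie in $Q^*$, or both lie in $Q$ but not both in $R$, then all their upper bounds lie in the same half, and the join exists. Let $x,x'\in R$. An upper bound $z^*$ gives the upper bound $\omega z$, so $x\vee x'$ exists in $Q$. It lies in $R$, and it is below $z^*$ because it is below $\omega z$. Finally, if $x\in Q$ and $y^*\in Q^*$, then $x\in R$. The upper bounds are the $z^*$ with $z\leq y$ and $z\leq\omega x$, and the least one is $(y\wedge\omega x)^*$.
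\end{pf}

\section{Which $\Z_2$-complexes are Lov\'asz complexes?}\label{sec_homeo}

\begin{prop}\label{prop_fine}
Let $K$ be a finite free $\Z_2$-complex with an invariant metric, and let $\varepsilon>0$. There are an orthosemilattice $P$ and a PL $\Z_2$-homeomorphism $|P|\to K$ which takes each simplex to a set of diameter less than $\varepsilon$.
\end{prop}

\begin{pf}
We use induction on $\dim K$, starting with $K=\emptyset$. Choose signs $h(v)=\pm1$ on the vertices with $h(\omega v)=-h(v)$, and extend $h$ linearly. Put $A=h^{-1}[0,1]$ and $Y=h^{-1}(0)$. Then $K=A\cup\omega A$, $A\cap\omega A=Y$, and $Y$ is a free $\Z_2$-polyhedron of smaller dimension. It is collared in $A$, since $h^{-1}[0,\frac12]$ is a polytopal complex combinatorially isomorphic to $Y\times[0,\frac12]$.

By induction we identify $Y$ with $|R|$, where $R$ is an orthosemilattice whose simplices have diameter less than $\varepsilon/3$. Triangulate $A$ with mesh less than $\varepsilon/3$, so that $Y$ is a subcomplex subdividing $\Delta(R)$. Lemmas~\ref{lem_ext} and \ref{lem_double} give a semilattice $P$ with an antitone involution and
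\[
|P|=A\cup(Y\times[-2,2])\cup\omega A .
\]
Collapsing the cylinder onto $Y$ is a $\Z_2$-map $\kappa:|P|\to K$, so the involution of $|P|$ is free. The map $\kappa$ takes each simplex to a set of diameter less than $\varepsilon/3$. Using a thin collar of $Y$ in $A$, choose a PL homeomorphism $A\cup(Y\times[-2,0])\to A$ which sends $(z,0)$ to $z$ and is $\varepsilon/3$-close to $\kappa$. Its equivariant extension is the required homeomorphism.
\end{pf}

\begin{thm}\label{thm_homeo}
Let $K$ be a non-empty finite free $\Z_2$-complex, $g$ a positive integer, and $H$ a graph which admits a $\Z_2$-map $K\to\Hom(K_2,H)$. Then there is a simple graph $G$ such that
\begin{itemize}
\item[(a)] $|\mathcal L(G)|$ is equivariantly PL homeomorphic to $K$;
\item[(b)] there is a homomorphism $G\to H$;
\item[(c)] $G$ has no odd cycle of length at most $g$.
\end{itemize}
In particular, (a) and (c) can be achieved with $\chi(G)=\Ind(K)+2$.
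\end{thm}

\begin{pf}
A point of $\Hom(K_2,H)$ is a pair of probability vectors on $V(H)$ whose supports are completely adjacent. So the given map has the form $z\mapsto(a(z),a(\omega z))$. Choose $\varepsilon>0$ so that $d(z,\omega z)>g\varepsilon$ for all $z$, and so that $d(z,z')<\varepsilon$ implies $\|a(z)-a(z')\|_\infty<1/|V(H)|$. Take $P$ from Proposition~\ref{prop_fine}, regard its elements as points of $K$, and put $G=G_P$. Proposition~\ref{prop_walker} gives (a).

If $x\sim y$, then $d(x,\omega y)<\varepsilon$. For each $x$ choose a vertex $v(x)$ of weight at least $1/|V(H)|$ in $a(x)$. If $x\sim y$, then $v(x)$ lies in the support of $a(\omega y)$ and $v(y)$ in the support of $a(y)$, so $v(x)\sim v(y)$. This proves (b). Along a closed walk $x_0,\dots,x_l=x_0$, consecutive points $\omega^ix_i$ are less than $\varepsilon$ apart. For odd $l$ this gives $d(x_0,\omega x_0)<l\varepsilon$, which proves (c).

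For the last claim take $H=K_{m+2}$ with $m=\Ind(K)$, and recall that $\Hom(K_2,K_{m+2})\simeq_{\Z_2}S^m$. The inequality $\chi(G)\geq m+2$ is the index form of Lov\'asz's bound \cite{MZ}.
\end{pf}

\begin{rem}\rm
The hypothesis on $H$ is necessary, since $\mathcal L(G)\simeq_{\Z_2}\Hom(K_2,G)$. The idea of obtaining (b) from a fine triangulation is taken from \cite{DS}. The choice of the model $\mathcal L(G)$ matters. If $\Hom(K_2,G)$ is one-dimensional, then $G$ has maximum degree two, and $\Hom(K_2,G)$ has no branch points.
\end{rem}

\section{Complexes $\Hom(T,G)$ and Oliver chains}\label{sec_oliver}

Let $\cG$ be the class of connected simple graphs with at least one edge. A graph $R$ is a \emph{retract} of $S$ if some homomorphism $R\to S$ has a left inverse. If $N(v)\subset N(w)$ with $v\neq w$, the passage from $S$ to $S-v$ is a \emph{fold}. A graph without folds is \emph{stiff}. The inclusion $S-v\subset S$ of a fold induces homotopy equivalences in both arguments of $\Hom$ \cite{Kozlov}. If $\Pi\leq\Aut(S)$, the quotient $S/\Pi$ has the orbits as vertices, and has a loop wherever an orbit contains an edge. Directly from the definitions,
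\begin{equation}\label{eq_fix}
\Hom(S,G)^\Pi=\Hom(S/\Pi,G).
\end{equation}

\begin{defn}\label{def_chain}
Let $p$ and $q$ be primes, possibly equal. An \emph{Oliver chain} starts at $T\in\cG$ and has three consecutive stages, each of which may be empty:
\begin{itemize}
\item[(1)] any number of steps, each passing to a retract or to the quotient by a $p$-group of automorphisms;
\item[(2)] one quotient by a cyclic group of automorphisms;
\item[(3)] any number of steps, each a fold or a quotient by a $q$-group of automorphisms.
\end{itemize}
We call $T$ \emph{obstructed} if some Oliver chain reaches a graph with a loop. We write $\mathcal C_p$ for the class of graphs reached in stage (1).
\end{defn}

Each step refers to the automorphisms of the current graph, which need not come from automorphisms of $T$.

\begin{prop}\label{prop_nec}
If $\Hom(T,G)$ is contractible for a simple graph $G$, then $T$ is not obstructed.
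\end{prop}

\begin{pf}
Follow $\Hom(S,G)$ as $S$ runs along an Oliver chain, using (\ref{eq_fix}). In stage (1) it stays $\Fp$-acyclic, because retracts of acyclic spaces are acyclic and by Smith's theorem. In particular it is rationally acyclic. After stage (2) it has $e=1$, by the Lefschetz formula. In stage (3) it has $e\equiv1\pmod q$. So it is never empty, and $S$ never has a loop.
\end{pf}

To prepare for the converse, call $\eta\in\Hom(S,R)$ \emph{onto} if every edge of $R$ joins $\eta(s)$ to $\eta(s')$ for some edge $ss'$ of $S$.

\begin{lemma}\label{lem_stiff}
If $R\in\cG$ is stiff and $\eta\in\Hom(R,R)$ is onto, then $\eta$ is an automorphism.
\end{lemma}

\begin{pf}
For $B\subset V(R)$ let $N(B)$ and $\eta(B)$ be the unions of the $N(b)$ and of the $\eta(b)$, $b\in B$. Let $\mathcal U$ be the finite poset of all sets $N(B)$. Put $A_w=\{s\mid w\in\eta(s)\}$. Since $\eta$ is onto, $N(w)=\eta(N(A_w))$. Hence the image of the monotone map $U\mapsto\eta(U)$, defined on $\mathcal U$, contains $\mathcal U$. By counting, this map is an automorphism of $\mathcal U$.

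By stiffness the sets $N(v)$ are distinct, and they are the minimal non-empty members of $\mathcal U$. Therefore $N(A_w)=N(v)$ for some $v$, and stiffness gives $A_w=\{v\}$. So the non-empty sets $\eta(s)$ partition $V(R)$, and $\eta$ is a bijective homomorphism.
\end{pf}

\section{Finite presheaves}

Composition of relations makes $\cG$ a topological category with mapping spaces $\Hom(S,S')$. A \emph{presheaf} is a continuous contravariant functor on $\cG$ with values in spaces, or later in spectra. An \emph{equivalence} is an objectwise weak equivalence. We work in the resulting homotopy theory, given by the projective model structure or by the associated $\infty$-category. Pushouts, cofibres, products and joins are the homotopy invariant ones, and are computed objectwise.

Each graph $G$ gives a presheaf $h_G=\Hom(-,G)$. For $S\in\cG$ and a space $U$, maps $h_S\times U\to X$ correspond to maps $U\to X(S)$.

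\begin{defn}
A presheaf is \emph{finite} if it is equivalent to one built from $\emptyset$ by attaching finitely many cells $h_S\times D^k$ with $S\in\cG$.
\end{defn}

Finite presheaves are closed under pushouts, and under products with finite complexes. If $G$ is simple then $h_G$ is finite, being the disjoint union of the $h_S$ over the components $S\in\cG$ of $G$. The map $h_{G\times H}\to h_G\times h_H$ is an equivalence, since at each object it is a map of posets with a right adjoint. Hence finite presheaves are closed under products, and so under joins.

A \emph{piece} of $R\in\cG$ is a subgraph $R'\in\cG$ different from $R$. Let $\partial h_R\subset h_R$ be the union of the $h_{R'}$ over all pieces. It is finite, by induction on the number of terms, because $h_{R'}\cap h_{R''}=h_{R'\cap R''}$. The image of a connected graph is connected, so $\partial h_R(S)$ is spanned by the $\eta$ which are not onto. By Lemma~\ref{lem_stiff},
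\begin{equation}\label{eq_top}
h_R(R)=\partial h_R(R)\sqcup\Aut(R)\qquad\text{if $R$ is stiff.}
\end{equation}

The next proposition combines Dochtermann's theorem with the double mapping cylinder of graphs used by Matsushita \cite{MatHom} and by Goyal and Santhanam \cite{GS}.

\begin{prop}\label{prop_real}
Let $X$ be a finite presheaf and $\mathcal O\subset\cG$ a finite set. There are a simple graph $G$ and a map $X\to h_G$ which is an equivalence at every object of $\mathcal O$.
\end{prop}

\begin{pf}
We use induction on the number of cells. Suppose that $X\to h_G$ has been constructed, and that $X'$ is the pushout of $X\leftarrow h_S\times S^{k-1}\to h_S$. If $k=0$, take $G\sqcup S$. Let $k\geq1$.

\emph{The sphere.} Let $\Theta$ be a high barycentric subdivision of the boundary of a simplex centered at $0\in\mathbb R^k$. Let $\Theta^\circ$ be its $1$-skeleton with a loop at each vertex. By \cite[Theorem 1.1 and Section 3]{Doch}, $\Hom(S',\Theta^\circ)\simeq S^{k-1}$ for all $S'\in\mathcal O$. Sending a face to the constant map with that value gives a natural map $\Theta\to\Hom(S',\Theta^\circ)$. Fix a vertex $s$ of $S'$. Each set $\eta(s)$ lies in the star of a vertex, so sending $\eta$ to the barycenter of $\eta(s)$ extends linearly to a map into $\mathbb R^k\setminus0$. This gives a left homotopy inverse of the natural map. A map between homotopy $(k-1)$-spheres with a left homotopy inverse is an equivalence. Put $W=S\times\Theta^\circ$. It follows that the map
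\[
\iota:h_S\times\Theta\to h_W,\qquad(\eta,\sigma)\mapsto\eta\times\sigma,
\]
is an equivalence on $\mathcal O$.

\emph{The attaching map.} We may assume that $S^{k-1}\to X(S)\to\Hom(S,G)$ is homotopic to a simplicial map $x\mapsto\eta_x$ on $\Theta$. Choose $\psi(s,x)\in\eta_x(s)$. For adjacent $x,x'$ the elements $\eta_x,\eta_{x'}$ are comparable, so $\psi:W\to G$ is a homomorphism. For a face $\sigma$ we have $\psi(\{s\}\times\sigma)\subset(\max_{x\in\sigma}\eta_x)(s)$. Hence $\psi_*\iota$ is homotopic to the composite $h_S\times S^{k-1}\to X\to h_G$. We obtain a map from $X'$ to the pushout of $h_G\leftarrow h_W\to h_S$ which is an equivalence on $\mathcal O$.

\emph{The cylinder.} Let $n$ exceed the number of vertices of each graph in $\mathcal O$, and let $I_n$ be the path on $0,\dots,n$ with all loops. Glue the ends of $W\times I_n$ to $G$ by $\psi$ and to $S$ by the projection. The result $G'$ is simple. Let $G_0$ and $G_1$ be its subgraphs on the levels $[0,n-1]$ and $[1,n]$. For $S'\in\mathcal O$, no element of $\Hom(S',G')$ meets both end levels. So $h_{G'}(S')$ is the union of the subcomplexes $h_{G_0}(S')$ and $h_{G_1}(S')$. The projections $G_0\to G$, $G_0\cap G_1\to W$ and $G_1\to S$ are compatible, and each is a sequence of folds, removing one level after another. Hence the pushout of $h_G\leftarrow h_W\to h_S$ is equivalent to that of $h_{G_0}\leftarrow h_{G_0\cap G_1}\to h_{G_1}$. The latter maps to $h_{G'}$ by an equivalence on $\mathcal O$.
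\end{pf}

The following lemma accounts for stage (3). Its proof imitates Dress's description of the prime ideals of a Burnside ring \cite{Dress}.

\begin{lemma}\label{lem_euler}
Suppose that $T$ is not obstructed, and let $p$ be a prime. There is a finite presheaf $X$ with $e(X(S/\langle\gamma\rangle))=1$ for all $S\in\mathcal C_p$ and $\gamma\in\Aut(S)$.
\end{lemma}

\begin{pf}
Let $\mathcal E\subset\cG$ be the finite set of these quotients, up to isomorphism. Let $\Lambda\subset\Z^{\mathcal E}$ consist of the vectors $(e(X(S)))_{S\in\mathcal E}$ with $X$ finite. It is closed under sums, products and negatives; for the last, multiply $X$ by a complex with $e=-1$. So $\Lambda$ is an ideal of the ring $\Z\cdot1+\Lambda$. If $1\notin\Lambda$, then $\Lambda$ lies in a maximal ideal of that ring. Since $\Z^{\mathcal E}$ is integral over that ring, $\Lambda$ lies in a maximal ideal of $\Z^{\mathcal E}$. Thus there are $S\in\mathcal E$ and a prime $q$ with $q\mid e(X(S))$ for all finite $X$.

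Apply folds and quotients by non-trivial $q$-groups to $S$ for as long as possible. No loop appears, so we reach a stiff graph $R\in\cG$ with $q\nmid|\Aut(R)|$. We have $e(X(R))\equiv e(X(S))\pmod q$ for $X=h_G$ by (\ref{eq_fix}), and for all finite $X$ by additivity. But (\ref{eq_top}) gives $e(h_R(R))-e(\partial h_R(R))=|\Aut(R)|$, a contradiction.
\end{pf}

\section{Relative cells}

For a space or presheaf $X$, let $\wt X$ be the cofibre of $\Sigma^\infty X_+\to\mathbb S$, where $\mathbb S$ is the sphere spectrum. Its homology is the reduced homology of $X$, shifted by one. This construction turns joins into smash products. A presheaf of spectra is \emph{admissible} if it is equivalent to $\wt X$ for a finite $X$. Admissible presheaves take finite spectra as values and are closed under smash products.

\begin{defn}
Let $R\in\cG$, and let $R'$ be a piece of $R$ or the empty graph. A \emph{datum} over $(R,R')$ is a triple $(Y,F,a)$ in which $Y$ is admissible, $F$ is a finite spectrum, and $a:F\to Y(R)$ becomes null in $Y(R')$. It is \emph{geometric} if it is equivalent to $(\wt X,\wt U,\wt\alpha)$, where $X$ is finite, $U$ is a finite complex, and $\alpha:U\to X(R)$ becomes null-homotopic in $X(R')$. If $R'=\emptyset$, no null-homotopy is required.
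\end{defn}

\begin{lemma}\label{lem_destab}
For each datum $(Y,F,a)$ there is an admissible $Y_0$ such that the datum $(Y\wedge Y_0,\,F\wedge Y_0(R),\,a\wedge1)$ is geometric.
\end{lemma}

\begin{pf}
Let $Y=\wt X$ and let $\nu$ be large. Build a finite presheaf $X_0$ from cells $h_R\times D^k$ and $h_{R'}\times D^k$ with $k\leq\nu+1$, killing homotopy groups degree by degree, so that $X_0(R)$ and $X_0(R')$ are $\nu$-connected. (Ignore $R'$ if it is empty.) In each degree finitely many cells suffice. The dimension of $X_0(R)$ exceeds $\nu$ by at most a constant independent of $\nu$. So $F\wedge\wt X_0(R)$ has a finite cell structure in dimensions within a constant of $\nu$. For large $\nu$ it is therefore equivalent to $\wt U$ for a finite complex $U$ with $\dim U\leq2\nu$. The joins $(X*X_0)(R)$ and $(X*X_0)(R')$ are $\nu$-connected. By the Freudenthal theorem, stable and unstable homotopy classes of maps from $U$ to these spaces coincide. Take $Y_0=\wt X_0$.
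\end{pf}

A non-empty list of geometric data $(Y_i,F_i,a_i)$ over $(R,R_i)$, $1\leq i\leq m$, is \emph{complete} if every piece of $R$ occurs among the $R_i$. Its \emph{product} is $(Y,F,a)=(\bigwedge Y_i,\bigwedge F_i,\bigwedge a_i)$. Write $\cD=h_R/\partial h_R$, a presheaf of pointed spaces.

\begin{lemma}\label{lem_attach}
Let $R$ be stiff, and let $(Y,F,a)$ be the product of a complete list. There is a map $u:\cD\wedge F\to Y$ whose restriction to the point $1_R\in\cD(R)=\Aut(R)_+$ is $a$, and such that both $u$ and the composite
\[
u^{(2)}:\cD\wedge F\wedge F\xrightarrow{\ \mathrm{diag}\ }(\cD\wedge F)\wedge(\cD\wedge F)\xrightarrow{\ u\wedge u\ }Y\wedge Y
\]
have admissible cofibres.
\end{lemma}

\begin{pf}
Write $h=h_R$, $h_i=h_{R_i}$, and let $CU_i$ be the cone on $U_i$. The map $\alpha_i$ and its null-homotopy define a map
\[
W_i=(h\times U_i)\cup(h_i\times CU_i)\longrightarrow X_i .
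\]
View it as a morphism of arrows from $W_i\subset h\times CU_i$ to $X_i\to\mathrm{pt}$. On stable cofibres it induces $u_i:(h/h_i)\wedge F_i\to Y_i$.

Take the pushout-product of these $m$ morphisms. Its target is the arrow $X\to\mathrm{pt}$, where $X=X_1*\dots*X_m$. Its source is an inclusion into $h^m\times J$, where $J=\prod CU_i$. Since $\partial h=\bigcup h_i$, the restriction of the source to the diagonal of $h^m$ is the inclusion
\[
W=(h\times U)\cup(\partial h\times J)\subset h\times J,\qquad U=\{c\in J\mid c_i\in U_i\text{ for some }i\}.
\]
So we have a morphism of arrows from $W\subset h\times J$ to $X\to\mathrm{pt}$. Let $u$ be the induced map of stable cofibres. It is the composite of the diagonal $\cD\wedge F\to\bigwedge((h/h_i)\wedge F_i)$ with $\bigwedge u_i$, so it restricts to $a$ at $1_R$. The cofibre of $u$ is $\wt{X'}$, where $X'$ is the pushout of $X\leftarrow W\to h\times J$, and $X'$ is finite. The same construction, applied to the list written twice, produces $u^{(2)}$.
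\end{pf}

\section{The nilpotence theorem and negligible homomorphisms}

Fix a prime $p$. Let $K(n)$, $0\leq n\leq\infty$, be the Morava $K$-theories at $p$, including rational homology ($n=0$) and $\Fp$-homology ($n=\infty$). Each takes values in vector spaces over a graded field and has a K\"unneth isomorphism. We use the nilpotence theorem in the following form.

\begin{thm}[{\cite{DHS}, \cite[Theorem 3]{HS}}]\label{thm_nil}
Let $\varphi$ be a map of finite spectra with $K(n)_*\varphi=0$ for all $0\leq n\leq\infty$. Then some smash power of $\varphi$ is null after localization at $p$. Equivalently, $r\varphi^{\wedge m}$ is null for some $m\geq1$ and some $r$ prime to $p$.
\end{thm}

\begin{defn}
A graph homomorphism $f:R\to S$ with $R,S\in\cG$ is \emph{negligible} if, for some admissible $Y$, the map $f^*:Y(S)\to Y(R)$ is null after localization at $p$.
\end{defn}

In particular, $1_R$ is negligible if and only if $X(R)$ is $\Fp$-acyclic for some finite presheaf $X$.

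\begin{lemma}\label{lem_list}
Suppose that the restriction of $f:R\to S$ to each piece of $R$ is negligible. Then there is a complete list over $R$ whose product $(Y,F,a)$ satisfies
\[
\operatorname{im}K(n)_*f^*\subset\operatorname{im}K(n)_*a\quad\text{in }K(n)_*Y(R),\qquad 0\leq n\leq\infty .
\]
If $f=1_R$, then $a$ can be taken to be a $p$-local equivalence.
\end{lemma}

\begin{pf}
For each piece $R_i$ choose an admissible $Y_i$ and an integer $r_i$ prime to $p$ such that $r_i(f|_{R_i})^*$ is null on $Y_i$. Then $(Y_i,Y_i(S),r_if^*)$ is a datum over $(R,R_i)$. Add the datum $(\mathbb S,\mathbb S,1)$ over $(R,\emptyset)$. Each of these data has the stated properties. By the K\"unneth isomorphism, the properties are preserved by the operation of Lemma~\ref{lem_destab} and by products.
\end{pf}

\begin{prop}\label{prop_nonsplit}
Let $R$ be stiff, and let $f:R\to S$ have no left inverse. If the restriction of $f$ to each piece of $R$ is negligible, then so is $f$.
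\end{prop}

\begin{pf}
Take the list of Lemma~\ref{lem_list}, and let $Y'$ be the admissible cofibre of $u^{(2)}$. We show that $K(n)_*f^*=0$ on $Y'$ for every $n$. By Theorem~\ref{thm_nil}, a smash power of $Y'$ then shows that $f$ is negligible.

First, $f^*:\cD(S)\to\cD(R)$ is the constant map. Otherwise, by (\ref{eq_top}), $\eta\circ f$ would be an automorphism for some $\eta\in\Hom(S,R)$. Then $gf=\eta\circ f$ for any homomorphism $g\leq\eta$, and $f$ would have a left inverse.

Restrict all presheaves to the single morphism $f$, so that they become arrows. Then
\[
\cD=\cD^0\vee\cD^1,\qquad\cD^0=(\cD(S)\to *),\qquad\cD^1=(*\to\cD(R)),
\]
and the diagonal of $\cD$ restricts to that of $\cD^0$. Write $Y=(A\to B)$, let $A'$ be the fibre of this map, and put $\Phi=(A'\to0)$. The canonical map $\Phi\to Y$ has as its cofibre the identity arrow of $B$. Every map to $Y$ from an arrow with zero target factors through $\Phi$. This applies to the restriction of $u$ to $\cD^0\wedge F$. Hence the restriction of $u^{(2)}$ to $\cD^0\wedge F\wedge F$ factors through $\Phi\wedge\Phi$.

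Let $C=(C(S)\to B\wedge B)$ be the cofibre of this last restriction. The map $\Phi\wedge\Phi\to Y\wedge Y$ factors through both $\Phi\wedge Y$ and $Y\wedge\Phi$. Passing to cofibres, we see that $C(S)\to B\wedge B$ factors through both
\[
1\wedge f^*:B\wedge A\to B\wedge B\qquad\text{and}\qquad f^*\wedge1:A\wedge B\to B\wedge B .
\]
Let $I\subset K(n)_*B$ be the image of $f^*$. The image of $K(n)_*C(S)$ therefore lies in
\[
(K(n)_*B\otimes I)\cap(I\otimes K(n)_*B)=I\otimes I .
\]
Finally, $Y'$ is the cofibre of $\cD^1\wedge F\wedge F\to C$. So $f^*$ on $Y'$ is the composite $Y'(S)=C(S)\to B\wedge B\to Y'(R)$. The second map kills the image of $a\wedge a$, and that image contains $I\otimes I$.
\end{pf}

For identity maps we need a standard argument from the theory of group actions, see \cite{Oliver}.

\begin{lemma}\label{lem_free}
Let $Z$ be a finite $\Gamma$-CW complex, where $\Gamma$ is a finite group. Suppose that $Z^\Pi$ is $\Fp$-acyclic for all non-trivial $p$-subgroups $\Pi$, and that $e(Z^\gamma)=1$ for all $\gamma\in\Gamma$. Then $Z$ can be made $\Fp$-acyclic by attaching finitely many free cells $\Gamma\times D^k$.
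\end{lemma}

\begin{pf}
Attach free cells to obtain a $(k-1)$-connected complex $Z'$ of dimension at most $k$, for some $k\geq2$. Put $H=H_k(Z';\Fp)$. Let $P$ be a Sylow $p$-subgroup. If $P\neq1$, the union of the $Z^\Pi$ with $1\neq\Pi\leq P$ is $\Fp$-acyclic, by Mayer--Vietoris. The chains of $Z'$ relative to this union are free over $\Fp P$, and their only homology is $H$, in the top degree. So $H$ is projective over $\Fp P$, and hence over $\Fp\Gamma$. This is also true if $P=1$.

By the Lefschetz formula, the lattice $H_k(Z';\Z)$ has character $(-1)^k(e((Z')^\gamma)-1)$. This vanishes for $\gamma\neq1$ and is divisible by $|\Gamma|$ for $\gamma=1$. Projective modules are determined by their Brauer characters, so $H$ is free. By the Hurewicz theorem we can attach free $(k+1)$-cells along a basis of $H$.
\end{pf}

\begin{prop}\label{prop_split}
Let $R$ be stiff and $\Gamma=\Aut(R)$. Suppose that all quotients of $R$ appearing below are simple, and that
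\begin{itemize}
\item[(a)] the inclusion of each piece of $R$ is negligible;
\item[(b)] $1_{R/\Pi}$ is negligible for each non-trivial $p$-subgroup $\Pi\leq\Gamma$;
\item[(c)] some finite presheaf $X$ has $e(X(R/\langle\gamma\rangle))=1$ for all $\gamma\in\Gamma$.
\end{itemize}
Then $1_R$ is negligible.
\end{prop}

\begin{pf}
A join is $\Fp$-acyclic if one factor is, and $1-e$ is multiplicative under joins. So we may assume that the presheaf $X$ in (c) is also $\Fp$-acyclic at every $R/\Pi$ in (b). Apply Proposition~\ref{prop_real} to $X$, with $\mathcal O$ consisting of $R$ and these quotients. By (\ref{eq_fix}), the $\Gamma$-complex $Z_0=\Hom(R,G)$ satisfies the hypotheses of Lemma~\ref{lem_free}. So there are $\Gamma$-complexes $Z_0\subset Z_1\subset\dots\subset Z_t$, each obtained from the previous one by attaching one free cell, with $Z_t$ $\Fp$-acyclic.

By a $\Gamma$-spectrum we mean a spectrum with a $\Gamma$-action, equivalences being those of underlying spectra. We construct admissible presheaves $Y^j$ and $\Gamma$-spectra $B_j$, finite as spectra, with $p$-local equivalences of $\Gamma$-spectra
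\begin{equation}\label{eq_ind}
Y^j(R)\simeq\wt Z_j\wedge B_j .
\end{equation}
The case $j=t$ proves the proposition. Start with $Y^0=\wt X$ and $B_0=\mathbb S$.

Suppose that (\ref{eq_ind}) holds for some $j<t$. The attaching map of the next cell gives a stable map $\beta:S^k\to\wt Z_j$. The cofibre of its equivariant extension $\beta^\sharp:\Gamma_+\wedge S^k\to\wt Z_j$ is $\wt Z_{j+1}$. Under (\ref{eq_ind}), some multiple of $\beta\wedge1$ by an integer prime to $p$ is represented by a map $S^k\wedge B_j\to Y^j(R)$. This is a datum over $(R,\emptyset)$. Make it geometric by smashing with some $Y_0$, as in Lemma~\ref{lem_destab}.

By (a), Lemma~\ref{lem_list} gives a complete list with product $(Y',F',a')$, where $a'$ is a $p$-local equivalence. Append the new datum to this list, and let $(Y,F,a)$ be the product of the longer list. Put
\[
B_{j+1}=B_j\wedge Y_0(R)\wedge Y'(R).
\]
After localization at $p$, the $\Gamma$-spectrum $Y(R)$ is $\wt Z_j\wedge B_{j+1}$, and $a$ is $\beta\wedge1_{B_{j+1}}$ precomposed with an equivalence.

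Let $Y^{j+1}$ be the cofibre of the map $u$ of Lemma~\ref{lem_attach}. Since $\cD(R)=\Gamma_+$, the value of $u$ at $R$ is the equivariant extension $\Gamma_+\wedge F\to Y(R)$ of $a$. The shearing isomorphism identifies the equivariant extension of $\beta\wedge1_{B_{j+1}}$ with $\beta^\sharp\wedge1_{B_{j+1}}$. Its cofibre is $\wt Z_{j+1}\wedge B_{j+1}$, which proves (\ref{eq_ind}) for $j+1$.
\end{pf}

\section{Which test graphs are universal?}\label{sec_universal}

\begin{thm}\label{thm_universal}
For a connected simple graph $T$ with at least one edge, the following are equivalent.
\begin{itemize}
\item[(i)] Every finite complex is homotopy equivalent to $\Hom(T,G)$ for some finite simple graph $G$.
\item[(ii)] $\Hom(T,G)$ is contractible for some finite simple graph $G$.
\item[(iii)] No Oliver chain starting at $T$ reaches a graph with a loop.
\end{itemize}
\end{thm}

\begin{pf}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop_nec}. Assume (iii) and fix a prime $p$. Then $\mathcal C_p\subset\cG$. We claim that every homomorphism $f:R\to S$ with $R\in\cG$ and $S\in\mathcal C_p$ is negligible. We use induction on the total number of vertices and edges of $R$.

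Suppose that $R$ has a fold $R-v$. The restriction $X(R)\to X(R-v)$ is an equivalence for $X=h_G$, and hence for all finite $X$. So $f$ is negligible because its restriction to $R-v$ is.

Now let $R$ be stiff. If $f$ has no left inverse, apply Proposition~\ref{prop_nonsplit} and the induction hypothesis. If $f$ has a left inverse, then $R\in\mathcal C_p$, and we check the hypotheses of Proposition~\ref{prop_split}. The quotients there are simple by (iii). Condition (a) holds by induction. Condition (b) holds by induction too, since $R/\Pi\in\mathcal C_p$ is smaller than $R$. Condition (c) is Lemma~\ref{lem_euler}. Hence $1_R$ is negligible, and so is $f$. This proves the claim.

Applying the claim to $1_T$, we obtain for each prime $p$ a finite presheaf $X_p$ such that $X_p(T)$ is $\Fp$-acyclic. The reduced integral homology of $X_2(T)$ is then finite. Let $X$ be the join of three copies of $X_2$ and of the $X_p$ for the primes $p$ dividing the order of this homology. The space $X(T)$ has finite homotopy type, is simply connected, and is $\mathbb F_\ell$-acyclic for every prime $\ell$. So it is contractible.

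For a finite complex $Z$, the presheaf $X\times Z$ is finite. Proposition~\ref{prop_real} gives a simple graph $G$ with $\Hom(T,G)\simeq X(T)\times Z\simeq Z$.
\end{pf}

\begin{cor}
Property (i) is decidable. It holds whenever no retract of $T$, including $T$ itself, has a non-trivial automorphism.
\end{cor}

\begin{pf}
Each non-trivial step of an Oliver chain decreases the number of vertices, so there are only finitely many chains to inspect. Under the stated hypothesis every graph in a chain is a retract of $T$, and hence simple.
\end{pf}

\begin{rem}\label{rem_open}\rm
Dochtermann \cite[Section 4]{Doch} asked which complexes with an action of $\Aut(T)$ arise as $\Hom(T,G)$. For $T=K_2$ the free ones are all realized, and Theorem~\ref{thm_homeo} gives the sharpest form of this fact. For general $T$, Theorem~\ref{thm_universal} says when simple graphs realize every underlying homotopy type. We do not obtain a classification of the graphs $T$ with a non-trivial group action for which all \emph{free} complexes are realized equivariantly. Our method would need joins relative to a prescribed set of components of $\Hom(T,G)$, and we do not know how to keep such joins finite.
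\end{rem}

\end{document}
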